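\documentclass[11pt]{amsart}

\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\calc{\mathcal{C}}
\def\calg{\mathcal{G}}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of an Obstruction to Four--Torsion in Knot Concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Knot, concordance, Casson--Gordon invariant}

\begin{abstract}
Livingston and Naik's stabilization theorem says that a knot cannot have concordance order 4 if the 3--primary part of the first homology of its 2--fold branched cover is $\zz_3\oplus\zz_{3^{2i}}$. We give a short proof, by induction on $i$, that requires no classification of metabolizers. It shows that such a knot in fact has infinite order.
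\end{abstract}

\maketitle

\section{Introduction}

The knot concordance group $\calc$ maps onto Levine's algebraic concordance group $\calg\cong\zz^\infty\oplus\zz_2^\infty\oplus\zz_4^\infty$ \cite{le1,le2}. Fox and Milnor \cite{fm} asked whether $\calc$ has torsion of order greater than two, and knots of order four in $\calg$ are the natural candidates.

Write $M_K$ for the 2--fold branched cover of a knot $K\subset S^3$, and $H_1(M_K)_p$ for the $p$--primary part of its first integral homology. Livingston and Naik \cite{ln1,ln2} eliminated many of the candidates using this group alone.

\begin{theorem}[Livingston--Naik]\label{cyclic}
Let $p\equiv 3 \bmod 4$ be prime. A knot $K$ has infinite order in $\calc$ whenever $H_1(M_K)_p$ is cyclic of order an odd power of $p$.
\end{theorem}

Further obstructions, valid in the smooth category, were found in \cite{grs,jn,lisca}. In \cite{ln3}, Livingston and Naik turned to noncyclic groups. The main theorem there states that $K$ does not have order 4 when $H_1(M_K)_3\cong\zz_3\oplus\zz_{3^{2i}}$. We give a simpler proof, which excludes every finite order at once.

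\begin{theorem}\label{main}
A knot $K$ with $H_1(M_K)_3\cong\zz_3\oplus\zz_{3^{2i}}$, $i\ge 0$, has infinite order in $\calc$. In particular, its order is not 4.
\end{theorem}

The applications in \cite{ln3} improve accordingly. Here is one, in terms of the Alexander polynomial $\Delta_K$.

\begin{corollary}\label{quadratic}
A knot $K$ has infinite order in $\calc$ if $\Delta_K$ is quadratic and $\Delta_K(-1)$ is divisible by $27$ but not by $81$.
\end{corollary}

We use the same facts about Casson--Gordon invariants as \cite{ln3}; the simplification is in the algebra. The argument in \cite{ln3} diagonalizes the linking form, sorts the metabolizers for $4K$ by rank, puts their generators in a normal form, and then eliminates a list of systems of linear relations. We instead choose, among the characters of order 3, one whose Casson--Gordon invariant is largest in absolute value. This choice shows that the metabolizer contains a subgroup that can be factored out, lowering $i$ by one. The proof does not use Theorem \ref{cyclic} or any result of \cite{ln3}.

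Several ingredients have precedents. Grigsby, Ruberman and Strle \cite[Proposition 4.2]{grs} applied an extremal argument to Heegaard Floer invariants when $H_1(M_K)_p\cong\zz_p$, and a related use of the triangle inequality appears in \cite{ln1,ln2}. The proof in \cite{ln2} is also an induction that starts from characters of prime order. Our base case is the argument of \cite[Theorem 6.1]{ln1}, and Lemma \ref{rank} is the rank estimate of \cite[Lemma 3.2]{ln3}; both are proved below. Factoring out an isotropic subgroup is a standard device from Witt theory.

Casson--Gordon theory holds for locally flat slice disks by \cite{fq}, so $\calc$ may be taken to be either the smooth or the topological concordance group.

\section{Casson--Gordon invariants and linking forms}

A \emph{linking form} on a finite abelian 3--group $H$ is a nonsingular symmetric bilinear pairing $\beta\colon H\times H\to\qq/\zz$. The annihilator of a subgroup $A$ is written $A^\perp$, and nonsingularity gives $A^{\perp\perp}=A$. A \emph{metabolizer} is a subgroup $M$ with $M=M^\perp$. We always give $H^n$ the orthogonal sum of $n$ copies of $\beta$. The \emph{rank} of a finite abelian 3--group is its minimal number of generators, which equals the $\zz_3$--dimension of the subgroup killed by 3.

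\begin{lemma}\label{rank}
If $M\subset H$ is a metabolizer, then $\rank H\le 2\rank M$.
\end{lemma}

\begin{proof}
The form maps $H$ onto $\hom(M,\qq/\zz)\cong M$ with kernel $M^\perp=M$. So $M$ and $H/M$ can each be generated by $\rank M$ elements.
\end{proof}

For a knot $K$, the group $H_1(M_K)_3$ carries the linking form $\beta$ of $M_K$. Linking with an element $x\in H_1(M_K)_3$ defines a character $\chi_x$ on $H_1(M_K)$ whose order is a power of 3. Let $\sigma_K(x)\in\qq$ be its Casson--Gordon invariant, written $\sigma_1\tau(K,\chi_x)$ in \cite{cg1} and $\sigma(K,\chi_x)$ in \cite{ln1,ln2}. We need three published results. The first is the slicing obstruction of Casson and Gordon \cite{cg1}; for this formulation see \cite[Theorem 2.3]{ln2}.

\begin{theorem}\label{CG}
For a slice knot $K$, the function $\sigma_K$ vanishes on some metabolizer of $H_1(M_K)_3$.
\end{theorem}

The second lists the formal properties of the invariant. Additivity is due to Gilmer \cite{gl} and the value at zero to Litherland \cite[Corollary B2]{lit}. The symmetry holds because the covering involution acts on $H_1(M_K)$ by $-1$.

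\begin{theorem}\label{formal}
We have $\sigma_K(0)=0$ and $\sigma_K(-x)=\sigma_K(x)$. With respect to the orthogonal splitting $H_1(M_{K\#J})_3=H_1(M_K)_3\oplus H_1(M_J)_3$, we have $\sigma_{K\#J}(x,y)=\sigma_K(x)+\sigma_J(y)$.
\end{theorem}

The third is a weak form of the congruence modulo $\zz$ relating the Casson--Gordon invariant to self--linking \cite[Theorem 2.5]{ln2}; see also \cite[Section 4]{ln1}.

\begin{theorem}\label{link}
If $x\in H_1(M_K)_3$ and $\beta(x,x)\neq0$, then $\sigma_K(x)\ne0$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

Let $H\cong\zz_3\oplus\zz_{3^{2i}}$ have a linking form $\beta$, and let $n\ge1$. Call a pair $(f,M)$, consisting of a function $f\colon H\to\qq$ and a metabolizer $M\subset H^n$, a \emph{vanishing pair} if
\begin{enumerate}
\item[(a)] $f(0)=0$ and $f(-x)=f(x)$ for all $x\in H$;
\item[(b)] $f(x)\neq0$ whenever $\beta(x,x)\ne0$;
\item[(c)] $f(x_1)+\cdots+f(x_n)=0$ for all $(x_1,\dots,x_n)\in M$.
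\end{enumerate}
If $H=H_1(M_K)_3$ and $nK$ is slice, then Theorems \ref{CG}, \ref{formal} and \ref{link} provide a vanishing pair with $f=\sigma_K$. It therefore suffices to show that vanishing pairs do not exist.

\begin{lemma}\label{key}
Suppose that $i\ge1$, and let $R=3^{2i-1}H\cong\zz_3$. If $(f,M)$ is a vanishing pair, then $R^n\subset M$.
\end{lemma}

\begin{proof}
Let $V=\{x\in H\mid 3x=0\}\cong\zz_3\oplus\zz_3$. Since $V=(3H)^\perp$, the radical of $\beta$ restricted to $V$ is $V\cap3H=R$. So $\beta$ induces a nonsingular form on $V/R\cong\zz_3$. Thus the elements of $R$ have self--linking $0$, and the elements of $V\setminus R$ all have the same self--linking $\epsilon=\pm1/3$.

Choose $h\in V$ with $|f(h)|$ maximal. By (b), $f(h)\ne0$, and so $h\neq0$. Consider the projection
$$M\cap V^n\longrightarrow (V/\langle h\rangle)^n\cong(\zz_3)^n .$$
An element of the kernel has some number $k$ of entries equal to $\pm h$ and the rest zero. By (a) and (c), $kf(h)=0$, so $k=0$. The projection is therefore injective. Its domain has dimension $\rank M$, which is at least $n$ by Lemma \ref{rank} applied to $H^n$. Hence it is also surjective.

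Fix $j\in\{1,\dots,n\}$. By surjectivity there is an $x\in M\cap V^n$ with $x_j\notin\langle h\rangle$ and with all other entries in $\{0,\pm h\}$. Let $k$ be the number of entries equal to $\pm h$. Condition (c) and the vanishing of the self--linking of $x$ give
$$f(x_j)+kf(h)=0,\qquad \beta(x_j,x_j)+k\beta(h,h)=0 .$$
By the choice of $h$, the first equation forces $k\le1$. The elements $x_j$ and $h$ generate $V$, so they do not both lie in $R$. Hence $\beta(x_j,x_j)+\beta(h,h)$ is $\epsilon$ or $2\epsilon$, and the second equation excludes $k=1$.

Thus $k=0$ and $\beta(x_j,x_j)=0$. This says that $x$ has a generator of $R$ in position $j$ and zeros elsewhere. As $j$ was arbitrary, $R^n\subset M$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{main}]
We show by induction on $i$ that no linking form on $\zz_3\oplus\zz_{3^{2i}}$ has a vanishing pair. Suppose that $(f,M)$ is one.

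If $i=0$, then $H=\{0,\pm h\}$ with $\beta(h,h)\ne0$. Since $M=M^\perp$, there is a nonzero element of $M$, say with $k>0$ nonzero entries. Then $kf(h)=0$, contrary to (b).

If $i\ge1$, Lemma \ref{key} gives $R^n\subset M$, and taking annihilators gives $M\subset(R^\perp)^n$. Here $R^\perp=\{x\in H\mid 3^{2i-1}x=0\}$. Consequently $\beta$ induces a linking form on
$$H'=R^\perp/R\cong\zz_3\oplus\zz_{3^{2i-2}},$$
and $M'=M/R^n$ is a metabolizer of $(H')^n$. Since $H'$ has odd order, we can choose representatives $s(y)\in R^\perp$ for the classes $y\in H'$ so that $s(0)=0$ and $s(-y)=-s(y)$. Then $f\circ s$ satisfies (a). It satisfies (b) because $y$ and $s(y)$ have the same self--linking. It satisfies (c) on $M'$ because every lift of an element of $M'$ lies in $M$. So $(f\circ s,M')$ is a vanishing pair for $H'$, contradicting the inductive hypothesis.
\end{proof}

\begin{remark}
The induction also covers metabolizers that the proof of \cite[Lemma 3.4]{ln3} appears to overlook. The normal form given there for a metabolizer of rank four contains elements of order $3^{2i}$. Take $H=\zz_3\oplus\zz_{81}$ with the diagonal form $(1/3,1/81)$, and let
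$$a_\pm=(\pm1,0,4,8),\qquad b_\pm=(0,\pm1,8,-4).$$
In $H^4=(\zz_3)^4\oplus(\zz_{81})^4$, the form vanishes on the subgroup generated by $(a_+,3a_+)$, $(b_+,3b_+)$, $(-a_-,9a_-)$ and $(-b_-,9b_-)$. This subgroup is isomorphic to $(\zz_{27})^2\oplus(\zz_9)^2$, so it is a metabolizer of rank four with no element of order 81.
\end{remark}

\section{Applications}

We finish with the families considered in \cite[Section 4]{ln3}.

\begin{proof}[Proof of Corollary \ref{quadratic}]
Let $A$ be a Seifert matrix for $K$, so that $A+A^T$ presents $H_1(M_K)$. The group $H_1(M_K)_3$ has order 27, and its rank is the nullity of $A+A^T$ modulo 3. This nullity is at most the multiplicity of $-1$ as a root of $\det(A-tA^T)$ modulo 3. That multiplicity is at most 2, since $\Delta_K$ is quadratic and $\Delta_K(1)=\pm1$. So the group is $\zz_{27}$ or $\zz_3\oplus\zz_9$. Theorem \ref{cyclic} applies to the first and Theorem \ref{main} to the second.
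\end{proof}

\begin{corollary}
Suppose that $H_1(M_K)_3\cong\zz_3$. Then $K\#J$ has infinite order in $\calc$ for every algebraically slice knot $J$ such that $H_1(M_J)_3$ is cyclic.
\end{corollary}

\begin{proof}
The order of $H_1(M_J)$ is a square, so $H_1(M_J)_3\cong\zz_{3^{2i}}$ for some $i\ge 0$. Now apply Theorem \ref{main}.
\end{proof}

\noindent{\bf Twisted doubles.} For $k>0$, let $D_k$ be a twisted double, of any knot, with Alexander polynomial $kt^2-(2k+1)t+k$. Its 2--fold branched cover has first homology $\zz_{4k+1}$. By Theorem \ref{main}, $D_a\#D_b$ has infinite order whenever the exponent of 3 is one in $4a+1$ and even in $4b+1$. An example is $D_5\#D_{20}$, for which the 3--primary group is $\zz_3\oplus\zz_{81}$.

\end{document}
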